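\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dbar}{\overline{\partial}}

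\title{Zeros of meromorphic one-forms and Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the cotangent bundle of a smooth projective variety of general type, the zero section meets every algebraic Lagrangian subvariety that dominates the base. More generally, we extend the theorem of Popa and Schnell \cite{PS} on zeros of holomorphic one-forms to closed multivalued one-forms with poles of arbitrary order. As an application, the \L ojasiewicz exponents of a non-constant rational function on a variety of general type add up to more than $2$.
\end{abstract}

\maketitle

\section{Statement of the main results}

Let $X$ be a smooth projective complex variety of dimension $n \geq 1$ and $D \subset X$ a simple normal crossing divisor, possibly empty. We write $T^*X(\log D)$ for the total space of $\Omega^1_X(\log D)$. A \emph{Lagrangian subvariety} of $T^*X(\log D)$ is the closure of an irreducible algebraic Lagrangian subvariety of $T^*(X \setminus D)$. It is \emph{dominant} if its projection is dense in $X$.

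The dominant Lagrangian subvarieties are the closures of the graphs of closed multivalued meromorphic one-forms, that is, of closed rational one-forms defined on generically finite covers of $X$. They go to infinity along the poles of the form, so they are usually not compact.

It was conjectured by Hacon--Kov\'acs \cite{HK} and Luo--Zhang \cite{LZ}, and proved by Popa and Schnell \cite{PS}, that on a variety of general type the graph of a holomorphic one-form always meets the zero section. We consider the question of whether poles allow a Lagrangian subvariety to avoid the zero section. They do not. Earlier work is discussed in Remarks \ref{former}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective complex variety and $D \subset X$ a simple normal crossing divisor such that $K_X + D$ is big. Then every dominant Lagrangian subvariety of $T^*X(\log D)$ meets the zero section.
\end{theorem}

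Equivalently, every closed multivalued meromorphic one-form $\alpha$ satisfies $\inf |\alpha| = 0$, the norm being taken for a smooth hermitian metric on $\Omega^1_X(\log D)$. Nothing is assumed about the order of the poles, their position, or the branch locus.

In lower Kodaira dimension, the same holds for the forms that come from the base of the Iitaka fibration.

\begin{theorem}\label{iitaka}
Let $X$ be a smooth projective complex variety with $\kappa(X) \geq 0$, and let $L \subset T^*X$ be a dominant Lagrangian subvariety. Assume that for a general point $(x,\xi) \in L$, the covector $\xi$ vanishes on the tangent space at $x$ to the fibre of the Iitaka fibration. Then $L$ meets the zero section.
\end{theorem}

Dominance cannot simply be dropped. If $E \subset X$ is a smooth elliptic curve, the covectors along $E$ that restrict to a fixed non-zero holomorphic one-form on $E$ make up a Lagrangian subvariety disjoint from the zero section. To state what remains true, let $W \subset X$ be a subvariety of dimension $d$. On its Nash blow-up, the cotangent bundle of the smooth locus of $W$ extends to a locally free quotient of rank $d$ of the pull-back of $\Omega^1_X$. The determinant of this quotient is the \emph{Mather canonical bundle} of $W$.

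\begin{theorem}\label{nondominant}
Let $X$ be a smooth projective complex variety, $L \subset T^*X$ a Lagrangian subvariety, and $W \subset X$ the closure of its projection. If the Mather canonical bundle of $W$ is big, for instance if $W$ is smooth and of general type, then $L$ meets the zero section.
\end{theorem}

All three theorems will be deduced from the following statement.

\begin{theorem}\label{bundle}
Let $g : Z \to Y$ be a surjective morphism with connected fibres between smooth projective complex varieties, with $\dim Y \geq 1$. Let $B \subset Z$ be a simple normal crossing divisor with $g(B) \neq Y$, and let $\cV \subset \Omega^1_Z(\log B)$ be a locally free subsheaf of rank $\dim Z$, endowed with a smooth hermitian metric. Assume that there are a big line bundle $\cA$ on $Y$ and a non-zero morphism $g^*\cA \to \det \cV$. Then every closed rational one-form $\beta$ on $Y$ satisfies
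\[ \inf |g^*\beta|_{\cV} = 0, \]
where the infimum is taken over the open set on which $g^*\beta$ is a regular section of $\cV$.
\end{theorem}

A closed one-form is the Higgs field of a harmonic bundle of rank one, whatever its poles are. Adding it to the Higgs field of a variation of Hodge structures therefore leaves the Nakano inequality unchanged, and this gives an $L^2$ estimate that does not depend on the form. If $|g^*\beta|_{\cV}$ is bounded from below, a certain non-zero section $\sigma$ becomes exact in the resulting Dolbeault complex, and it stays exact when $\beta$ is replaced by $\epsilon \beta$. Letting $\epsilon$ tend to zero in the estimate forces $\sigma = 0$.

\begin{rems}\label{former}
\begin{enumerate}
\item For holomorphic one-forms and $D = \emptyset$, Theorem \ref{main} is due to Carrell \cite{Carrell} for surfaces, Zhang \cite{Zhang} when $K_X$ is ample, Hacon--Kov\'acs \cite{HK} when $X$ is minimal, Luo--Zhang \cite{LZ} for threefolds, and Popa--Schnell \cite{PS} in general. For holomorphic one-forms, Theorem \ref{iitaka} is \cite[Theorem 2.1]{PS}. Wei \cite{Wei} treated global sections of $\Omega^1_X(\log D)$, Villadsen \cite{Villadsen} gave a proof of the Popa--Schnell theorem based on Higgs line bundles, and Pietig \cite{Pietig} extended it to compact K\"ahler manifolds. In all these cases the Lagrangian subvariety is compact. Our proof does not use these results, nor generic vanishing theory.

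\item The use of the Koszul complex of a one-form without zeros goes back to \cite{GL, Zhang}. In the presence of poles, its terms are twisted by multiples of the polar divisor. This divisor need not be nef (Example \ref{notnef}), so the usual vanishing theorems cannot be applied term by term.

\item The idea of extracting a root of a pluricanonical form in order to bring in a variation of Hodge structures is due to Viehweg and Zuo \cite{VZ}, and is central in \cite{PS}. The K\"ahler identities for Higgs bundles and the rescaling of the Higgs field come from Simpson \cite{Simpson}. Deng and Hao \cite{DH} used $L^2$ estimates of the kind given in section \ref{review} to prove vanishing theorems for tame harmonic bundles.

\item Popa and Schnell deduce from their theorem that a space of holomorphic one-forms whose non-zero elements have no zeros has dimension at most $\dim X - \kappa(X)$. That deduction uses the Albanese map, and we do not prove the analogous bound for forms with poles. We also do not know whether Theorem \ref{main} holds for forms that are not closed.
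\end{enumerate}
\end{rems}

We now turn to an application. Let $f : X \dashrightarrow \bP^1$ be a non-constant rational function, and fix hermitian metrics on $X$ and $\bP^1$. A point $a \in \bP^1$ is an \emph{asymptotic critical value} of $f$ if there is a sequence $(x_j)$ in the domain of $f$ with $f(x_j) \to a$ and $|df(x_j)| \to 0$. The \emph{\L ojasiewicz exponent} $\vartheta_a$ is the smallest $\vartheta \geq 0$ for which an inequality
\[ |df(x)| \geq c \cdot \mathrm{dist}(f(x), a)^{\vartheta}, \qquad c > 0, \]
holds whenever $f(x)$ is close enough to $a$. It is a rational number in $[0,1)$, and it is non-zero exactly at the finitely many asymptotic critical values (Lemma \ref{exponents}).

\begin{cor}\label{loja}
Let $f$ be a non-constant rational function on a smooth projective complex variety $X$. Assume that $X$ is of general type, or more generally that $\kappa(X) \geq 1$ and $f$ is constant on the general fibres of the Iitaka fibration. Then
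\[ \sum_{a \in \bP^1} \vartheta_a > 2. \]
In particular, $f$ has at least three asymptotic critical values.
\end{cor}

Viehweg and Zuo \cite{VZ} proved that a morphism onto $\bP^1$ from a variety of non-negative Kodaira dimension has at least three singular fibres. This does not imply the last assertion, because a value can be critical for every resolution of $f$ without being an asymptotic critical value (Example \ref{invisible}).

Theorem \ref{main} also applies to wild harmonic bundles. The spectral variety of such a bundle on a Zariski-open set $U \subset X$ is a finite union of algebraic Lagrangian subvarieties of $T^*U$, each finite over $U$, see \cite[\S 1.3.2]{Mochizuki}. Hence:

\begin{cor}
Let $X$ be a smooth projective complex variety of general type. For every wild harmonic bundle on a dense Zariski-open subset of $X$, the closure in $T^*X$ of each irreducible component of the spectral variety meets the zero section.
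\end{cor}

\section{A review of the K\"ahler identities for Higgs bundles}\label{review}

This section collects the analytic facts that we need. Our references are \cite[\S\S 1--2]{Simpson} and \cite[Chapters VII and VIII]{Demailly}.

\subsection{Systems of Hodge bundles}

Let $\bV$ be a polarized rational variation of Hodge structures of weight $r$ on a complex manifold $U$, with Hodge types $(j, r-j)$, $0 \leq j \leq r$. Its \emph{system of Hodge bundles} $(\cE, \theta, h)$ consists of the graded bundle $\cE = \bigoplus_{j=0}^r \cE^j$, where $\cE^j = \Gr_F^j(\bV \otimes \cO_U)$, the Higgs field $\theta : \cE^j \to \Omega^1_U \otimes \cE^{j-1}$, and the Hodge metric $h$. This is a harmonic bundle: if $\partial_h + \dbar$ is the Chern connection, then $\partial_h + \dbar + \theta + \theta^*$ is flat.

\subsection{Twisting by a closed one-form}

Let $\cA$ be a hermitian holomorphic line bundle on $U$ whose curvature form $\omega = i\Theta(\cA)$ is K\"ahler, and set $k = \dim U$. Given a closed holomorphic one-form $\beta$ on $U$, consider the operators
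\[ D''_{\beta} = \dbar + \theta + \beta \wedge{}, \qquad D'_{\beta} = \partial_h + \theta^* + \overline{\beta} \wedge{} \]
on forms with values in $\cE \otimes \cA^{-1}$. Here $\partial_h$ is now the $(1,0)$-part of the Chern connection of this tensor product. We have $(D''_\beta)^2 = 0$.

\begin{lem}\label{nakano}
Every smooth compactly supported form $u$ of total degree $k-1$ with values in $\cE \otimes \cA^{-1}$ satisfies
\[ \|u\|^2 \leq \|D''_\beta u\|^2 + \|(D''_\beta)^* u\|^2 . \]
\end{lem}

\begin{proof}
All brackets are graded commutators. The scalar one-forms $\beta$ and $\overline{\beta}$ anticommute with each other and with $\theta$ and $\theta^*$. Since $(\cE, \theta, h)$ is harmonic and $\beta$ is closed,
\[ [D'_\beta, D''_\beta] = \Theta(\cA^{-1}) + \partial \beta + \dbar\, \overline{\beta} = \Theta(\cA^{-1}). \]
Let $\Lambda$ be the adjoint of $\omega \wedge{}$. The K\"ahler identities for a Higgs bundle with a hermitian metric \cite{Simpson} read
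\[ (D'_\beta)^* = i[\Lambda, D''_\beta], \qquad (D''_\beta)^* = -i[\Lambda, D'_\beta]. \]
By the Jacobi identity,
\[ [D''_\beta, (D''_\beta)^*] = [D'_\beta, (D'_\beta)^*] + [i\Theta(\cA^{-1}), \Lambda]. \]
The first operator on the right is non-negative. The second is $-[\omega, \Lambda]$, which acts on forms of degree $m$ as multiplication by $k - m$.
\end{proof}

\subsection{Complete metrics}

From now on, differential operators are applied to $L^2$ forms in the sense of distributions. In the next lemma no bound is required on $\theta$ or $\beta$.

\begin{lem}\label{solve}
Assume that $\omega$ is complete. Let $\eta$ and $\sigma$ be $L^2$ forms of degrees $k-1$ and $k$, with values in $\cE \otimes \cA^{-1}$, such that $D''_\beta \eta = \sigma$. Then there is an $L^2$ form $\zeta$ of degree $k-1$ with
\[ D''_\beta \zeta = \sigma \qquad \text{and} \qquad \|\zeta\| \leq \|\sigma\|. \]
\end{lem}

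\begin{proof}
The kernel of $D''_\beta$ is a closed subspace of the space of $L^2$ forms of degree $k-1$. Let $\zeta$ be the projection of $\eta$ on its orthogonal complement, so that $D''_\beta \zeta = \sigma$. The kernel contains $D''_\beta v$ for every smooth compactly supported form $v$ of degree $k-2$. Hence $(D''_\beta)^* \zeta = 0$.

By completeness, there are smooth compactly supported functions $0 \leq \chi_\nu \leq 1$, equal to $1$ on any given compact set for $\nu$ large, with $\sup |d\chi_\nu| \to 0$. The coefficients of our operators are smooth, so Friedrichs' lemma extends Lemma \ref{nakano} to the compactly supported forms $\chi_\nu \zeta$; compare \cite[Theorem VIII.3.2]{Demailly}. The commutator $[D''_\beta, \chi_\nu] = \dbar \chi_\nu \wedge{}$ involves neither $\theta$ nor $\beta$, and the same is true of its adjoint. Therefore
\[ D''_\beta(\chi_\nu \zeta) \to \sigma \qquad \text{and} \qquad (D''_\beta)^*(\chi_\nu \zeta) \to 0 \]
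in $L^2$. In the limit we obtain $\|\zeta\| \leq \|\sigma\|$.
\end{proof}

\section{Forms with sub-polynomial growth}\label{growth}

Let $Y$ be a smooth projective complex variety and $C = \bigcup_i C_i$ a simple normal crossing divisor. Let $s_i$ be the canonical section of $\cO_Y(C_i)$. Choose smooth metrics on these line bundles such that $\ell_i := -\log |s_i|^2 \geq 1$, and put $\ell_C = 1 + \sum_i \ell_i$. A \emph{logarithmic metric} $\omega_{\log}$ on $Y \setminus C$ is the restriction of a smooth hermitian metric on $T_Y(-\log C)$.

\begin{defin}
A form $u$ on $Y \setminus C$ with values in a hermitian vector bundle has \emph{sub-polynomial growth} if its pointwise norm for a logarithmic metric is $O(e^{\epsilon \ell_C})$ for every $\epsilon > 0$.
\end{defin}

When this definition is applied to a line bundle defined on all of $Y$, we use a metric that is smooth on $Y$. Let $\mu : Y' \to Y$ be a morphism from a smooth projective variety, and $C' \supset \mu^{-1}(C)$ a simple normal crossing divisor. Then $\mu^* \ell_C = O(\ell_{C'})$, and $d\mu$ is bounded for the logarithmic metrics. So sub-polynomial growth is preserved by pull-back, and in particular by enlarging $C$.

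We will use metrics of Poincar\'e type, as in \cite[\S 3]{Zucker}.

\begin{lem}\label{poincare}
Let $\omega_0$ be a K\"ahler form on $Y$. For $\delta > 0$ small enough,
\[ \omega = \omega_0 - \delta \sum_i \sqrt{-1}\,\partial \dbar \log \ell_i \]
is a complete K\"ahler metric of finite volume on $Y \setminus C$, and $\omega_{\log} \leq c\, \ell_C^2\, \omega$ for some constant $c$.
\end{lem}

\begin{proof}
We have
\[ -\partial\dbar \log \ell_i = \frac{\partial \ell_i \wedge \dbar \ell_i}{\ell_i^2} - \frac{\partial \dbar \ell_i}{\ell_i}. \]
The form $\partial\dbar \ell_i$ is the curvature of $\cO_Y(C_i)$, so it is smooth on $Y$. If $z_i$ is a local equation of $C_i$, then $\partial \ell_i + dz_i/z_i$ is smooth. Hence for $\delta$ small, $\omega$ is quasi-isometric near each point of $C$ to the product Poincar\'e metric of a punctured polydisc. All the assertions follow.
\end{proof}

\section{A non-vanishing theorem}

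The following proposition is the main step. It says that a non-zero form in the top piece of the Dolbeault complex does not become exact when a closed rational one-form is added to the Higgs field.

\begin{prop}\label{nonvanishing}
Let $Y$ be a smooth projective complex variety of dimension $k \geq 1$, $C \subset Y$ a simple normal crossing divisor, $\cA$ a big line bundle on $Y$, and $\beta$ a closed rational one-form on $Y$. Let $(\cE = \bigoplus_{j=0}^r \cE^j, \theta, h)$ be a system of Hodge bundles on $Y \setminus C$, as in section \ref{review}. Suppose given two smooth forms on $Y \setminus C$ with sub-polynomial growth:
\begin{itemize}
\item a form $\sigma$ of type $(k,0)$ with values in $\cE^r \otimes \cA^{-1}$,
\item a form $\eta$ of total degree $k-1$ with values in $\cE \otimes \cA^{-1}$.
\end{itemize}
If $(\dbar + \theta + \beta \wedge{})\, \eta = \sigma$ outside the poles of $\beta$, then $\sigma = 0$.
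\end{prop}

\begin{proof}
We first choose the metrics. By Kodaira's lemma, $\cA \sim_{\bQ} A_0 + G_0$ with $A_0$ ample and $G_0$ effective. Let $\mu : Y' \to Y$ be a composition of blow-ups with smooth centres such that the exceptional locus and the preimages of $C$, of $G_0$ and of the poles of $\beta$ together form a simple normal crossing divisor $C'$. There is an effective exceptional $\bQ$-divisor $N$ such that $\mu^* A_0 - N$ is ample, and it remains ample after subtracting a small multiple of $C'$. All the hypotheses are preserved by pull-back to $(Y', C')$. We may therefore assume that $\beta$ is holomorphic on $U = Y \setminus C$ and that
\[ \cA \sim_{\bQ} A_1 + \sum_i e_i C_i, \qquad A_1 \text{ ample}, \quad e_i > 0 \text{ for all } i. \]

Choose a smooth metric $h_0$ on $\cA$ whose curvature form on $U$ is $\omega_0 + \sum_i e_i \sqrt{-1}\,\partial\dbar \ell_i$, with $\omega_0$ a K\"ahler form on $Y$. Over $U$, set
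\[ h_{\cA} = h_0 \cdot \prod_i e^{e_i \ell_i} \ell_i^{\delta}. \]
The curvature form of $h_{\cA}$ is the complete K\"ahler metric $\omega$ of Lemma \ref{poincare}. The dual metric on $\cA^{-1}$ is at most $h_0^{-1} \prod_i e^{-e_i \ell_i}$. On the other hand, replacing $\omega_{\log}$ by $\omega$ multiplies the norm of a form by at most a constant times a power of $\ell_C$. Since all the $e_i$ are positive, $\eta$ and $\sigma$ are bounded for the metrics $\omega$, $h$ and $h_{\cA}^{-1}$. The volume is finite, so they are $L^2$.

We now rescale. Give the weight $a + j$ to the forms of type $(a,b)$ with values in $\cE^j \otimes \cA^{-1}$. The operators $\dbar$ and $\theta$ preserve the weight, and $\beta \wedge{}$ raises it by one. The form $\sigma$ has weight $n := k + r$. A form of degree $k-1$ has components of weight at most $n-1$ only.

Let $\eta_p$ be the component of weight $p$ of $\eta$. For $\epsilon > 0$, put
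\[ \eta^{\epsilon} = \sum_p \epsilon^{p-n} \eta_p . \]
This form is $L^2$, since the decomposition by weights is orthogonal. The component of weight $p$ of $D''_{\epsilon\beta}\, \eta^\epsilon$ is
\[ \epsilon^{p-n} \big( (\dbar + \theta)\eta_p + \beta \wedge \eta_{p-1} \big), \]
which is $\epsilon^{p-n}$ times the component of weight $p$ of $\sigma$. Hence $D''_{\epsilon\beta}\, \eta^\epsilon = \sigma$.

Lemma \ref{solve}, applied to $\epsilon\beta$, gives an $L^2$ form $\zeta^\epsilon$ of degree $k-1$ with
\[ D''_{\epsilon\beta}\, \zeta^\epsilon = \sigma, \qquad \|\zeta^\epsilon\| \leq \|\sigma\|. \]
As $\zeta^\epsilon$ has no component of weight $n$, the part of weight $n$ of this equation is
\[ \sigma = \epsilon\, \beta \wedge \zeta^{\epsilon}_{n-1}. \]
For every compact set $K \subset U$, it follows that
\[ \|\sigma\|_{L^2(K)} \leq \epsilon \cdot \sup_K |\beta|_{\omega} \cdot \|\sigma\|_{L^2(U)}. \]
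Letting $\epsilon \to 0$, we get $\sigma = 0$.
\end{proof}

\section{Variations of Hodge structures and integration along the fibres}\label{fibres}

In this section we transfer forms from the total space of a fibration to its base. Theorems \ref{main} and \ref{nondominant} only use the case where the fibration is the identity, and then there is nothing to transfer.

\begin{defin}
Let $g : Z \to Y$ be a surjective morphism with connected fibres between smooth projective varieties, and $C \subset Y$ a simple normal crossing divisor. We say that $(g, C)$ is \emph{prepared} if $B = g^{-1}(C)_{\mathrm{red}}$ has simple normal crossings and
\[ dg : T_Z(-\log B) \to g^* T_Y(-\log C) \]
is surjective at every point.
\end{defin}

\begin{theorem}[Abramovich--Karu {\cite[Theorem 2.1]{AK}}]\label{toroidal}
Let $g : Z \to Y$ be a surjective morphism with connected fibres between smooth projective complex varieties, and $T \subsetneq Y$ a closed subset. There are birational morphisms $Z' \to Z$ and $Y' \to Y$ from smooth projective varieties, a morphism $g' : Z' \to Y'$ lifting $g$, and a simple normal crossing divisor $C \subset Y'$ containing the preimage of $T$, such that $(g', C)$ is prepared.
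\end{theorem}

The cited result provides a toroidal morphism between smooth varieties with simple normal crossing boundaries, such that the boundary of $Z'$ contains the preimage of $g^{-1}(T)$. Let $C$ be the boundary of $Y'$. The logarithmic differential of a dominant toroidal morphism is surjective, and it remains so when we discard the boundary components of $Z'$ that do not lie over $C$. No fibre over $Y' \setminus C$ is contained in the boundary of $Z'$, so $C$ contains the preimage of $T$. This gives the statement above.

For the rest of the section, $(g,C)$ is prepared. Put $n = \dim Z$, $k = \dim Y$, $r = n-k$, $U = Y \setminus C$ and $Z_U = g^{-1}(U)$. The morphism $g$ is smooth over $U$. We denote by $(\cE, \theta, h)$ the system of Hodge bundles of $\bV = R^r g_* \bQ_{Z_U}$, for some choice of polarization.

Let $\cH$ be Deligne's extension to $Z$ of the flat bundle attached to $g^*\bV$, with the eigenvalues of the residues in $[0,1)$. We need three known facts.

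\begin{enumerate}
\item[(a)] The Hodge filtration extends to a filtration $F$ of $\cH$ by subbundles. The Hodge norms of local sections of $\Gr_F \cH$ have sub-polynomial growth along $B$. This comes from the norm estimates of Schmid \cite{Schmid}; see \cite[\S 7]{Brunebarbe} for this formulation.
\item[(b)] The group $\HH^r(Z_U, g^*\bV)$ carries a mixed Hodge structure, for which restriction to a fibre $Z_y$, $y \in U$, is a morphism of mixed Hodge structures. Its Hodge filtration is induced by the subcomplexes $F^m \DR(\cH)$ of the logarithmic de Rham complex, whose term of degree $p$ is $\Omega^p_Z(\log B) \otimes F^{m-p}\cH$. This is due to Saito \cite{Saito}, see in particular \S 3.11 there.
\item[(c)] Over $U$, the complex $Rg_*\bQ$ is the direct sum of its shifted cohomology sheaves \cite{Deligne}. By the projection formula, the map $\HH^r(Z_U, g^*\bV) \to \HH^0(U, \bV \otimes \bV)$ is therefore surjective.
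\end{enumerate}

\begin{lem}\label{kernel}
There is a smooth form $\kappa = \sum_{p=0}^r \kappa_p$ on $Z_U$ with sub-polynomial growth, where $\kappa_p$ has type $(p, r-p)$ and values in $g^*\cE^{r-p}$, such that:
\begin{enumerate}
\item $(\dbar + g^*\theta)\, \kappa = 0$;
\item for every $y \in U$, the map $\HH^0(Z_y, \Omega^r_{Z_y}) \to \cE^r_y$, $\gamma \mapsto \int_{Z_y} \gamma \wedge \kappa_0$, is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The middle K\"unneth component of the class of the diagonal of $Z_y \times Z_y$ defines a flat section $\iota$ of $\bV \otimes \bV$ of type $(r,r)$. By (c), it is the image of a class in $\HH^r(Z_U, g^*\bV)$. Morphisms of mixed Hodge structures are strict, and a flat section is determined by its value at one point. So by (b), after extending scalars to $\bC$, we can choose this class in $F^r$, and then lift it to $\bH^r(Z, F^r \DR(\cH))$.

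Consider its image in $\bH^r(Z, \Gr_F^r \DR(\cH))$. The complex $\Gr^r_F \DR(\cH)$ has terms $\Omega^p_Z(\log B) \otimes \Gr_F^{r-p}\cH$, and its differential extends $g^*\theta$. Represent the image by a cocycle $\kappa = \sum_p \kappa_p$ in the Dolbeault resolution. Thus $\kappa_p$ is a $(0, r-p)$-form, smooth on all of $Z$, with values in $\Omega^p_Z(\log B) \otimes \Gr_F^{r-p}\cH$. Property (1) is the cocycle condition, and the growth estimate follows from (a).

On $Z_y$, the form $\kappa_0$ represents the component of $\iota_y$ in $\HH^{0,r}(Z_y) \otimes \HH^{r,0}(Z_y)$. Up to a non-zero constant this is the tensor of Serre duality, which gives (2).
\end{proof}

Let $\cA$ be a line bundle on $Y$. For a smooth form $u$ on $Z_U$ with values in $g^*\cA^{-1}$, define
\[ \Phi(u) = g_*(u \wedge \kappa). \]
Here $g_*$ is integration along the fibres, with the convention $g_*(g^*\psi \wedge v) = \psi \wedge g_* v$. If $u$ has degree $m$, then $\Phi(u)$ is a smooth form of degree $m - r$ on $U$ with values in $\cE \otimes \cA^{-1}$.

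\begin{prop}\label{transfer}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item For every one-form $\beta$ on an open subset of $U$, we have on that subset
\[ (\dbar + \theta + \beta \wedge{})\, \Phi(u) = \Phi\big( \dbar u + g^*\beta \wedge u \big). \]
\item If $u$ is a non-zero holomorphic $n$-form, then $\Phi(u)$ is a non-zero form of type $(k,0)$ with values in $\cE^r \otimes \cA^{-1}$.
\item If $u$ has sub-polynomial growth, then so has $\Phi(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{kernel}(1) gives $(\dbar + g^*\theta)(u \wedge \kappa) = \dbar u \wedge \kappa$. Integration along the compact fibres commutes with $\dbar$ and with multiplication by forms from the base. This proves (1).

In (2), we have $u \wedge \kappa = u \wedge \kappa_0$ for reasons of type. In local coordinates $t_1, \dots, t_k$ on $U$ and a local frame of $\cA$, the form $u$ is the product of $dt_1 \wedge \dots \wedge dt_k$ with a relative holomorphic $r$-form, which is non-zero on the general fibre. The assertion follows from Lemma \ref{kernel}(2).

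For (3), we use logarithmic metrics on both $Z_U$ and $U$. Since $(g,C)$ is prepared, the logarithmic differential of $g$ has a splitting that is smooth on $Z$. Unit tangent vectors of $U$ thus have uniformly bounded lifts, and
\[ |\Phi(u)|(y) \leq c \cdot \mathrm{Vol}(Z_y) \cdot \sup_{Z_y} |u \wedge \kappa| \]
with $c$ independent of $y$. As $B \leq g^*C$, we have $\ell_B = O(g^*\ell_C)$. The supremum is therefore $O(e^{\epsilon \ell_C(y)})$ for every $\epsilon > 0$.

To bound the volume, apply Lemma \ref{poincare} to $(Z,B)$. On the compact fibre $Z_y$, the resulting form $\omega$ is cohomologous to $\omega_0$. Hence
\[ \mathrm{Vol}(Z_y) \leq c'\, \ell_C(y)^{2r} \int_{Z_y} \omega^r = c'\, \ell_C(y)^{2r} \int_{Z_y} \omega_0^r, \]
and the last integral does not depend on $y$.
\end{proof}

\section{Proof of Theorem \ref{bundle}}

Put $n = \dim Z$ and $\alpha = g^*\beta$, and assume for a contradiction that $|\alpha|_{\cV} \geq c > 0$.

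After blowing up $Z$ and pulling back $\cV$, the fractional ideal generated by the coefficients of $\alpha$ in local frames of $\cV$ becomes invertible. We can then write
\[ \alpha = a / s, \]
where $s$ is the canonical rational section of $\cO_Z(P)$ for some divisor $P$, and $a$ is a nowhere vanishing section of $\cV(P)$. Since $|\alpha|_{\cV}$ is bounded from below, $P$ is effective, so that $s$ is holomorphic.

Next we apply Theorem \ref{toroidal} with $T = g(B)$. The line bundle $\cA$ remains big, the section $a$ remains nowhere vanishing, and logarithmic forms pull back to logarithmic forms. So we may assume that $(g, C)$ is prepared and that $\cV \subset \Omega^1_Z(\log B)$ with $B = g^{-1}(C)_{\mathrm{red}}$.

Because $a$ has no zeros, the Koszul complex
\[ 0 \to \cK^0 \xrightarrow{a \wedge} \cK^1 \xrightarrow{a \wedge} \cdots \xrightarrow{a \wedge} \cK^n \to 0, \qquad \cK^p = \textstyle\bigwedge^p \cV \otimes (\det \cV)^{-1} \otimes \cO_Z((p-n)P), \]
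is an exact sequence of vector bundles, with $\cK^n = \cO_Z$. It stays exact on global smooth $(0,q)$-forms. We use the usual sign rule, for which $a \wedge{}$ and $\dbar$ anticommute.

\begin{lem}\label{koszul}
There are smooth $(0, n-1-p)$-forms $\xi_p$ on $Z$ with values in $\cK^p$, for $0 \leq p \leq n-1$, such that
\[ a \wedge \xi_{n-1} = 1, \qquad \dbar \xi_p + a \wedge \xi_{p-1} = 0 \quad (0 \leq p \leq n-1), \]
where $\xi_{-1} = 0$.
\end{lem}

\begin{proof}
The form $\xi_{n-1}$ exists by surjectivity of the last map. Suppose that $\xi_{n-1}, \dots, \xi_p$ have been found. Then $a \wedge \xi_p$ is either $1$ or $-\dbar \xi_{p+1}$, so
\[ a \wedge \dbar \xi_p = -\dbar(a \wedge \xi_p) = 0. \]
If $p \geq 1$, exactness provides $\xi_{p-1}$. If $p = 0$, injectivity of the first map gives $\dbar \xi_0 = 0$.
\end{proof}

Since $s$ is holomorphic, $s^{n-p}\xi_p$ is a smooth form on $Z$ with values in $\bigwedge^p \cV \otimes (\det \cV)^{-1}$. The inclusion of $\cV$ and the dual of $g^*\cA \to \det \cV$ give injective morphisms of sheaves
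\[ \textstyle\bigwedge^p \cV \otimes (\det \cV)^{-1} \longrightarrow \Omega^p_Z(\log B) \otimes g^*\cA^{-1}. \]
Let $u_p$ be the image of $s^{n-p}\xi_p$, and let $\tau$ be the image of $1$ for $p = n$. On $Z \setminus B$, we regard $u_p$ as a form of type $(p, n-1-p)$ and $\tau$ as a non-zero holomorphic $n$-form, both with values in $g^*\cA^{-1}$. These forms are bounded for a logarithmic metric.

Multiplying the equations of Lemma \ref{koszul} by $s^{n-p}$, we see that $u = \sum_p u_p$ satisfies
\[ \dbar u + \alpha \wedge u = \tau \]
outside $B \cup P$. By continuity, this holds at every point of $Z \setminus B$ where $\alpha$ is a regular one-form.

Now set $\eta = \Phi(u)$ and $\sigma = \Phi(\tau)$. By Proposition \ref{transfer}, these forms have sub-polynomial growth, $\eta$ has degree $k-1$, and $\sigma$ is a non-zero form of type $(k,0)$ with values in $\cE^r \otimes \cA^{-1}$. Moreover
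\[ (\dbar + \theta + \beta \wedge{})\, \eta = \sigma \]
outside the poles of $\beta$. This contradicts Proposition \ref{nonvanishing}. \qed

\section{Proofs of Theorems \ref{main}, \ref{iitaka} and \ref{nondominant}}

Let $L \subset T^*X(\log D)$ be a dominant Lagrangian subvariety, and let $Z$ be a smooth projective model of $L$ on which the projection is a morphism $\pi : Z \to X$. The tautological covector is a rational section $\alpha$ of $\pi^*\Omega^1_X(\log D)$. As a one-form on $Z$, it is the restriction of the Liouville form. It is closed because $L$ is Lagrangian.

The zero section is compact and $L$ is closed. So if they are disjoint, $|\alpha|$ is bounded from below by a positive constant. This remains true when $Z$ is replaced by any smooth projective variety with a generically finite morphism onto $Z$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $Z$ such that $B = \pi^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. Then $\cV = \pi^*\Omega^1_X(\log D)$ is a subsheaf of $\Omega^1_Z(\log B)$, and $\det \cV = \pi^*(K_X + D)$ is big. Theorem \ref{bundle}, applied with $Y = Z$, $\cA = \det \cV$ and $\beta = \alpha$, gives $\inf |\alpha| = 0$.
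\end{proof}

\begin{proof}[Proof of Theorem \ref{iitaka}]
If $\kappa(X) = 0$, then $L$ is the zero section. So assume that $\kappa(X) \geq 1$. Choose $m$ such that the $m$-canonical map $X \dashrightarrow Y_0 \subset \bP^N$ is birationally equivalent to the Iitaka fibration. We may assume that it induces a morphism $g_0 : Z \to Y_0$. Then $\pi^*K_X^{m} \otimes g_0^*\cO(-1)$ has a non-zero section.

Let $Y_1$ be an irreducible component of the preimage of $Y_0$ under the $m$-th power map of $\bP^N$. It is finite and surjective over $Y_0$, and $\cO_{Y_0}(1)$ pulls back to $\cA_1^m$ with $\cA_1$ ample. Replacing $Z$ by a generically finite cover, we may assume that $g_0$ factors through a surjective morphism $g_1 : Z \to Y_1$. Replacing it again by a resolution of a component of the cyclic cover defined by the section above, we obtain a non-zero morphism $g_1^*\cA_1 \to \pi^*K_X$.

Let $Y$ be a smooth projective model, mapping to $Y_1$, of the algebraic closure of $\bC(Y_1)$ in $\bC(Z)$. After blowing up $Z$, we get a morphism $g : Z \to Y$ with connected fibres. The pull-back $\cA$ of $\cA_1$ to $Y$ is big.

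By hypothesis, $\alpha$ vanishes on the general fibre of $g$. Hence $\alpha = \sum_i f_i \, dt_i$, where $t_1, \dots, t_k$ is a transcendence basis of $\bC(Y)$ and $f_i \in \bC(Z)$. The equation $d\alpha = 0$ shows that the $f_i$ are constant on the general fibre, so they lie in $\bC(Y)$. Thus $\alpha = g^*\beta$ for a closed rational one-form $\beta$ on $Y$. Theorem \ref{bundle}, applied with $B = \emptyset$ and $\cV = \pi^*\Omega^1_X$, gives $\inf |\alpha| = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondominant}]
If $W$ is a point, then $L$ is a cotangent space and there is nothing to prove. Assume that $d = \dim W \geq 1$.

At a general point $(x,\xi)$ of $L$, the tangent space of $L$ is Lagrangian and projects onto $T_xW$. Its intersection with the vertical space $T_x^*X$ is therefore the conormal space $N^*_{W,x}$. It follows that the general fibre of $L \to W$ is a finite union of translates of $N^*_{W,x}$. In other words, over a smooth dense open set $W^\circ \subset W$, the variety $L$ is the preimage of a $d$-dimensional subvariety $L' \subset T^*W^\circ$ under the restriction of covectors. The Liouville form of $L$ is the pull-back of that of $L'$, so the latter is closed.

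Let $Z$ be a smooth projective model of $L'$ that maps to the Nash blow-up of $W$, and let $\pi : Z \to X$ be the induced morphism. Let $\cV$ be the pull-back to $Z$ of the Nash quotient of $\Omega^1_X$, with the quotient metric. The map $\pi^*\Omega^1_X \to \Omega^1_Z$ factors through $\cV$ on a dense open set, hence everywhere. This identifies $\cV$ with a subsheaf of $\Omega^1_Z$ of rank $d$, and $\det \cV$ is big by hypothesis.

Let $\alpha$ be the Liouville form on $Z$. At a general point of $Z$, the number $|\alpha|_{\cV}$ is the distance from the origin to the corresponding translate of $N^*_{W,x}$, which is contained in $L$. Theorem \ref{bundle}, with $Y = Z$, gives $\inf |\alpha|_{\cV} = 0$. So $L$ meets the zero section.
\end{proof}

\section{Rational functions and proof of Corollary \ref{loja}}

Let $f$ be a non-constant rational function on a smooth projective complex variety $X$. We first justify the properties of the exponents stated in the first section.

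\begin{lem}\label{exponents}
For every $a \in \bP^1$, the minimum defining $\vartheta_a$ exists and is a rational number in $[0,1)$. It is non-zero for finitely many $a$ only, and these are the asymptotic critical values of $f$.
\end{lem}

\begin{proof}
Let $\mu : X' \to X$ be a birational morphism from a smooth projective variety such that $f' = f \circ \mu$ is a morphism and the coefficients of $df$, seen as a rational section of $\mu^*\Omega^1_X \otimes f'^*T_{\bP^1}$, generate an invertible fractional ideal $\cO_{X'}(-R)$. Then $|df|$ is comparable to the norm of the canonical rational section of $\cO_{X'}(R)$. The inequality defining $\vartheta_a$ holds with exponent $\vartheta$ if and only if $\vartheta\, f'^*(a) - R$ is effective near the fibre over $a$.

Since $d\mu$ is bounded, $|df'| = O(|df|)$. Hence $\ord_G R \leq 0$ if the prime divisor $G$ dominates $\bP^1$, and $\ord_G R \leq m_G - 1$ if $G$ is a component of multiplicity $m_G$ of a fibre. It follows that
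\[ \vartheta_a = \max\Big( 0, \ \max_{G \subset f'^{-1}(a)} \frac{\ord_G R}{m_G} \Big). \]
This is a rational number in $[0,1)$, and it is zero for all but finitely many $a$. Finally, $\vartheta_a = 0$ means that $|df|$ is bounded from below where $f$ is close to $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loja}]
Assume that $\sum_a \vartheta_a \leq 2$. Choose a coordinate $t$ on $\bP^1$ such that $\vartheta_\infty = 0$. Choose a non-empty finite set $S \subset \bC$ containing the asymptotic critical values, and rational numbers $r_a \geq \vartheta_a$, $a \in S$, with $\sum_a r_a = 2$. The multivalued form
\[ \beta = \prod_{a \in S} (t-a)^{-r_a}\, dt \]
is rational on a finite cover of $\bP^1$. It has neither a zero nor a pole at infinity, so $|\beta|$ is comparable to $\prod_{a \in S} \mathrm{dist}(t,a)^{-r_a}$.

The form $f^*\beta$ is closed, and $|f^*\beta| = |df| \cdot (|\beta| \circ f)$. By the definition of the $\vartheta_a$ and the compactness of $\bP^1$, this function is bounded from below by a positive constant. Any irreducible component of the closure of the graph of $f^*\beta$ is therefore a dominant Lagrangian subvariety disjoint from the zero section. Since $f^*\beta$ vanishes on the general fibres of the Iitaka fibration, this contradicts Theorem \ref{iitaka}.
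\end{proof}

We end with the two examples announced in the first section.

\begin{exam}\label{invisible}
Near the origin of $\bC^2$, take $f = yz/(y+z)$. Then
\[ df = \frac{z^2\, dy + y^2\, dz}{(y+z)^2} \]
has euclidean norm at least $1/3$, so the origin does not make $0$ an asymptotic critical value. However, every resolution of $f$ factors through the blow-up of the origin. In the chart $z = yw$ we have $f = yw/(1+w)$, and the fibre over $0$ has a node. This fibre remains singular after any further blow-ups.
\end{exam}

\begin{exam}\label{notnef}
Let $x,y$ be affine coordinates on $\bP^2$. Let $X$ be the blow-up of the point at infinity of the $x$-axis, with exceptional curve $E$. The closed form $\alpha = dx$ has no zeros on $\bC^2$, and its norm tends to infinity along $X \setminus \bC^2$. So it is bounded from below on $X$.

In the chart where $1/x = uv$ and $y/x = v$, we have $E = \{v = 0\}$ and
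\[ \alpha = -\frac{v\,du + u\,dv}{(uv)^2}. \]
Along $E$, the line spanned by $\alpha$ is thus the conormal bundle of $E$, which has degree $1$. Hence the polar divisor $P$ that appears in the proof of Theorem \ref{bundle} has degree $-1$ on the strict transform of $E$.
\end{exam}

\begin{thebibliography}{Moc26}

\bibitem[AK00]{AK}
D.~Abramovich and K.~Karu.
\newblock Weak semistable reduction in characteristic 0.
\newblock {\em Invent. Math.}, 139:241--273, 2000.

\bibitem[Bru17]{Brunebarbe}
Y.~Brunebarbe.
\newblock Semi-positivity from Higgs bundles.
\newblock arXiv preprint, July 2017.

\bibitem[Car74]{Carrell}
J.~B. Carrell.
\newblock Holomorphic one forms and characteristic numbers.
\newblock {\em Topology}, 13:225--228, 1974.

\bibitem[Del68]{Deligne}
P.~Deligne.
\newblock Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales.
\newblock {\em Publ. Math. IH\'ES}, 35:107--126, 1968.

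\bibitem[Dem12]{Demailly}
J.-P. Demailly.
\newblock {\em Complex analytic and differential geometry}.
\newblock Online book, 2012.

\bibitem[DH19]{DH}
Y.~Deng and F.~Hao.
\newblock Vanishing theorem for tame harmonic bundles via $L^2$-cohomology.
\newblock arXiv preprint, 2019.

\bibitem[GL87]{GL}
M.~Green and R.~Lazarsfeld.
\newblock Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville.
\newblock {\em Invent. Math.}, 90:389--407, 1987.

\bibitem[HK05]{HK}
C.~D. Hacon and S.~J. Kov\'acs.
\newblock Holomorphic one-forms on varieties of general type.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:599--607, 2005.

\bibitem[LZ05]{LZ}
T.~Luo and Q.~Zhang.
\newblock Holomorphic forms on threefolds.
\newblock In {\em Recent progress in arithmetic and algebraic geometry}, Contemp. Math. 386, pages 87--94. Amer. Math. Soc., 2005.

\bibitem[Moc26]{Mochizuki}
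T.~Mochizuki.
\newblock Algebraic integrable connections with bounded irregularity.
\newblock arXiv:2603.02750, 2026.

\bibitem[Pie26]{Pietig}
S.~Pietig.
\newblock Holomorphic 1-forms without zeros on K\"ahler manifolds.
\newblock arXiv:2610.40097, 2026.

\bibitem[PS14]{PS}
M.~Popa and C.~Schnell.
\newblock Kodaira dimension and zeros of holomorphic one-forms.
\newblock {\em Ann. of Math. (2)}, 179:1109--1120, 2014.

\bibitem[Sai90]{Saito}
M.~Saito.
\newblock Mixed Hodge modules.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem[Sch73]{Schmid}
W.~Schmid.
\newblock Variation of Hodge structure: the singularities of the period mapping.
\newblock {\em Invent. Math.}, 22:211--319, 1973.

\bibitem[Sim92]{Simpson}
C.~T. Simpson.
\newblock Higgs bundles and local systems.
\newblock {\em Publ. Math. IH\'ES}, 75:5--95, 1992.

\bibitem[Vil22]{Villadsen}
M.~B. Villadsen.
\newblock Kodaira dimension and zeros of holomorphic one-forms, revisited.
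\newblock {\em Math. Res. Lett.}, 29, 2022.

\bibitem[VZ01]{VZ}
E.~Viehweg and K.~Zuo.
\newblock On the isotriviality of families of projective manifolds over curves.
\newblock {\em J. Algebraic Geom.}, 10:781--799, 2001.

\bibitem[Wei20]{Wei}
C.~Wei.
\newblock Logarithmic Kodaira dimension and zeros of holomorphic log-one-forms.
\newblock {\em Math. Ann.}, 378:485--512, 2020.

\bibitem[Zha97]{Zhang}
Q.~Zhang.
\newblock Global holomorphic one-forms on projective manifolds with ample canonical bundles.
\newblock {\em J. Algebraic Geom.}, 6:777--787, 1997.

\bibitem[Zuc79]{Zucker}
S.~Zucker.
\newblock Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric.
\newblock {\em Ann. of Math. (2)}, 109:415--476, 1979.

\end{thebibliography}

\end{document}
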